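\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}

\begin{document}
\title[The fractional time limit of the Kobayashi--Warren--Carter system]
{A short proof of the fractional time limit of the Kobayashi--Warren--Carter system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giga, Kubo, Kuroda, Okamoto, Sakakibara and Uesaka showed that, in the singular limit of a one-dimensional Kobayashi--Warren--Carter system, the order parameter at a grain boundary obeys an equation with a fractional time derivative.
We give a short proof based on one heat potential and one barrier.
It needs no Laplace transform, regularisation or compactness theorem, and it gives an error estimate on the whole interval.
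We also find the Hausdorff limit of the graphs for all well-prepared data.
The formula originally stated for this limit requires a restriction on the parameters, which we determine exactly.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

The Kobayashi--Warren--Carter system \cite{KWC} describes a polycrystal by an orientation $u$ and an order parameter $v$.
On an interval $\Omega=(-L,L)$ it is formally a gradient flow of
\[
	\int_\Omega v^2|u_x|
	+\int_\Omega\left(\frac{\varepsilon}{2}v_x^2+\frac{a^2}{2\varepsilon}(v-1)^2\right)dx,
\]
where $a\geq0$, and $\varepsilon>0$ measures the thickness of a grain boundary.
Following Giga, Kubo, Kuroda, Okamoto, Sakakibara and Uesaka \cite{GKKOSU}, we fix $u$ as a step function with a single jump of height $b>0$ at the origin.
With relaxation coefficient $1/\varepsilon$ (their normalisation $\tau_1=1$), the order parameter $v=v^\varepsilon$ solves
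\begin{equation} \label{Ev}
\left\{
\begin{aligned}
	&\frac1\varepsilon v_t=\varepsilon v_{xx}-\frac{a^2}{\varepsilon}(v-1)-2b\,\delta(x)v
	\quad\text{in }\Omega\times(0,\infty),\\
	&v_x(\pm L,t)=0,\qquad v(x,0)=v_0^\varepsilon(x).
\end{aligned}
\right.
\end{equation}
The problem is to describe $v^\varepsilon$, and in particular $\xi^\varepsilon(t):=v^\varepsilon(0,t)$, as $\varepsilon\downarrow0$.

Put $\ell=L/\varepsilon$ and $V^\varepsilon(y,t)=v^\varepsilon(\varepsilon y,t)$ for $|y|\leq\ell$.
With the notation
\[
	P:=\partial_t-\partial_y^2+a^2,\qquad
	[Z_y]:=Z_y(0+,t)-Z_y(0-,t),
\]
the equation for $V=V^\varepsilon$ reads
\begin{equation} \label{EV}
	P(V-1)=0\quad\text{for }y\neq0,\qquad [V_y]=2bV(0,t).
\end{equation}
We call a function on $[-\ell,\ell]\times[0,\infty)$ or $\R\times[0,\infty)$ \emph{regular} if it is continuous, is of class $C^{2,1}$ at interior points with $y\neq0$, and has, for $t>0$, one-sided $y$-derivatives at $y=0$ and at the end points.
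As in \cite{GKKOSU}, we take $v_0^\varepsilon$ continuous on $\overline\Omega$ (but see Remark \ref{Rdata}).
Then $V^\varepsilon$ is regular: its odd and even parts are the classical solutions on $(0,\ell)$ with a Dirichlet and a Robin condition at $y=0$, respectively.

The limit equation found in \cite{GKKOSU} is
\begin{equation} \label{Elim}
	\int_0^t m_a(t-s)\,\xi'(s)\,ds=-\operatorname{grad}E_\mathrm{sMM}^{0,b}(\xi(t)),
\end{equation}
where $E_\mathrm{sMM}^{0,b}(\zeta)=b\zeta^2+a(\zeta-1)^2$ is the limit energy from \cite{GOU} and
\[
	m_a(t)=2\left\{f(t)+a^2\int_0^tf(s)\,ds-a\right\},\qquad
	f(t)=\frac{e^{-a^2t}}{\sqrt{\pi t}}.
\]
It arises for data close to the well-prepared profile
\[
	V_0(y)=1-ce^{-a|y|},\qquad c\in\R.
\]
We write $v_*$ for the limit of $V_0$ at infinity, so that $v_*=1$ if $a>0$ and $v_*=1-c$ if $a=0$.

The proof rests on two lemmas.
For the first, we solve \eqref{Elim} directly and then build the profile from the solution, so that the regularity of $\xi$ is known from the start.

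\begin{lemma}[Limit profile] \label{Lprofile}
There is a regular solution $V$ of \eqref{EV} on $\R\times[0,\infty)$, even in $y$, with $V(\cdot,0)=V_0$, such that $\xi(t):=V(0,t)$ is locally absolutely continuous on $[0,\infty)$ and satisfies \eqref{Elim} for every $t>0$.
For each $T>0$ there is a constant $C_T$ with
\begin{equation} \label{Edecay}
	|V-V_0|+|(V-V_0)_y|\leq C_Te^{-y^2/(4T)}
	\quad\text{for}\quad y\neq0,\ 0\leq t\leq T.
\end{equation}
\end{lemma}

On $[-\ell,\ell]$ this $V$ satisfies the same equation as $V^\varepsilon$, and it misses the Neumann condition only by a small flux.
The second lemma bounds the effect of that flux.

\begin{lemma}[Barrier] \label{Lbarrier}
Let $\ell,T>0$ and $\eta,\kappa\geq0$.
Let $Z$ be regular on $[-\ell,\ell]\times[0,\infty)$ with $Z(\cdot,0)\leq\eta$, and suppose that for $0<t\leq T$
\[
	PZ\leq0\quad(0<|y|<\ell),\qquad [Z_y]=2bZ(0,t),\qquad |Z_y(\pm\ell,t)|\leq\kappa.
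\]
Then
\[
	Z(y,t)\leq\eta+\kappa e^t\,\frac{\cosh y}{\sinh\ell}
	\quad\text{on}\quad[-\ell,\ell]\times[0,T].
\]
\end{lemma}

Together they give the main theorem.

\begin{thm} \label{Tmain}
Let $a\geq0$, $b>0$ and $c\in\R$, and let $V$ and $\xi$ be as in Lemma \ref{Lprofile}.
Suppose that the initial data in \eqref{Ev} satisfy
\[
	\eta_\varepsilon:=\sup_{|x|\leq L}\left|v_0^\varepsilon(x)-V_0(x/\varepsilon)\right|\to0
	\quad\text{as}\quad\varepsilon\downarrow0.
\]
Then the following hold for every $T>0$, with $Q=[-L,L]\times[0,T]$.
\begin{enumerate}
\item[(i)] $v^\varepsilon(x,t)-V(x/\varepsilon,t)\to0$ uniformly on $Q$.
In particular, $\xi^\varepsilon$ tends locally uniformly on $[0,\infty)$ to the solution $\xi$ of \eqref{Elim}.
\item[(ii)] The graph of $v^\varepsilon$ over $Q$ converges in the Hausdorff distance to the graph of the set-valued function
\[
	\Xi(x,t)=
	\begin{cases}
	\{v_*\}, & x\neq0,\\
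	V(\R,t)\cup\{v_*\}, & x=0.
	\end{cases}
\]
\item[(iii)] If $a>0$ and $0\leq c\leq1$, or if $a=c=0$, then
\begin{equation} \label{EXi}
	\Xi(x,t)=
	\begin{cases}
	\{1\}, & x\neq0,\\
	\text{the closed interval with end points $\xi(t)$ and $1$}, & x=0.
	\end{cases}
\end{equation}
For all other $(a,c)$, the graph of $v^\varepsilon$ over $Q$ does not converge to the graph of the right-hand side of \eqref{EXi}.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.5]{GKKOSU}, with a stronger convergence statement in (i) and a necessary correction in (iii).
(Our numbering and comments refer to the arXiv version of June 2023.)
The limit \eqref{EXi} is stated there without restriction on $c$, and with the labels $x=0$ and $x\neq0$ interchanged by an evident misprint.
When $c\notin[0,1]$, however, the profile $V(\cdot,t)$ overshoots its central value $\xi(t)$ for small $t>0$.
Thus Theorem \ref{Tmain} gives the assertion about $\xi^\varepsilon$ for all parameters, gives the assertion about graphs whenever it is true, and supplies the correct limit otherwise.

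We now compare with earlier work.
In \cite{GKKOSU}, equation \eqref{Elim} is obtained by the Laplace transform.
Convergence is proved separately for the odd and even parts.
The data are regularised, by reflection and mollification for the former, and by an analytic semigroup and a boundary correction for the latter.
Derivative bounds, the Arzel\`a--Ascoli theorem and uniqueness for the limit problem then give convergence locally uniformly in $y$.
That argument also treats initial profiles other than $V_0$, which the theorem does not need.
Here it is replaced by Lemma \ref{Lbarrier}, which controls the whole interval $|y|\leq\ell$, as the convergence of graphs requires.
We know of no other proof of the theorem; the recent paper \cite{GKOS} refers to \cite{GKKOSU} for it.

The tools we use are classical.
The reduction of a heat transfer problem on a half-line to a Volterra equation for the boundary value is found in Mann and Wolf \cite{MW}.
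For $a=0$, the series \eqref{Eq} below is the usual one for Abel's equation of the second kind, and Gorenflo and Mainardi \cite[Section 2]{GM} apply it to such a problem.
The identity \eqref{Esonine} is a known Sonine relation for exponentially weighted kernels; see Vergara and Zacher \cite[Section 6]{VZ}.
Lemma \ref{Lbarrier} is a comparison argument of the standard kind \cite{PW}.
What we need of these facts is proved below.

Section \ref{S2} contains the proof of Lemma \ref{Lprofile}.
In Section \ref{S3} we prove Lemma \ref{Lbarrier} and parts (i) and (ii) of the theorem.
Part (iii) is proved in Section \ref{S4}.

\section{The equation with a fractional time derivative} \label{S2}

We write $(g*h)(t)=\int_0^tg(t-s)h(s)\,ds$.
All functions convolved below are continuous on $(0,\infty)$ and $O(t^{-1/2})$ as $t\downarrow0$.
This class is closed under $*$, so the identities hold at every $t>0$.

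\begin{proof}[Proof of Lemma \ref{Lprofile}]
Let $f_\beta(t)=e^{-a^2t}t^{\beta-1}/\Gamma(\beta)$, so that $f=f_{1/2}$.
Euler's beta integral gives $f_\beta*f_\gamma=f_{\beta+\gamma}$.
Hence the kernel $n:=m_a/2+a=f+a^2(1*f)$ satisfies
\begin{equation} \label{Esonine}
	(n*f)(t)=e^{-a^2t}+a^2\int_0^te^{-a^2s}\,ds=1.
\end{equation}
Set
\begin{equation} \label{Eq}
	q(t):=\sum_{j=1}^\infty(-b)^{j-1}f_{j/2}(t)
	=\frac{e^{-a^2t}}{\sqrt t}\sum_{j=1}^\infty\frac{(-b\sqrt t)^{j-1}}{\Gamma(j/2)}.
\end{equation}
The last series is entire in $\sqrt t$, so we may convolve term by term to get $q=f-b\,f*q$.
With $k=ac-b(1-c)$, define
\[
	\xi:=1-c+k\,(1*q),\qquad g:=ac-b\xi=k-bk\,(1*q).
\]
Then $\xi$ is locally absolutely continuous with $\xi'=kq$, and
\begin{align}
	f*g&=k\,\bigl(1*(f-b\,f*q)\bigr)=\xi-(1-c), \label{Eabel}\\
	n*\xi'&=k\,n*(f-b\,f*q)=k-bk\,(1*q)=g, \notag
\end{align}
where the second line uses \eqref{Esonine}.
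Therefore
\[
	m_a*\xi'=2g-2a(\xi-1+c)=-2b\xi-2a(\xi-1),
\]
which is \eqref{Elim}.

We now define $V$ by adding to $V_0$ the heat potential with density $g$:
\begin{equation} \label{Epot}
	V:=V_0+S,\qquad S(y,t):=\int_0^tK(y,s)\,g(t-s)\,ds,
\end{equation}
where $K(y,s)=e^{-y^2/(4s)}f(s)$ is $2e^{-a^2s}$ times the Gauss kernel.
The function $V$ is continuous and even in $y$, and $V(\cdot,0)=V_0$.
By \eqref{Eabel}, $V(0,t)=\xi(t)$.
Extended by zero to $s\leq0$, the kernel $K$ is smooth and satisfies $PK=0$ in $\{y\neq0\}$.
The same is then true of $S=\int_0^\infty K(y,t-s)g(s)\,ds$.
Since also $P(V_0-1)=0$ for $y\neq0$, the first equation in \eqref{EV} holds.

For $y,t>0$, differentiating \eqref{Epot} and substituting $s=y^2/(4r^2)$ gives
\begin{equation} \label{Eflux}
	S_y(y,t)=-\frac{2}{\sqrt\pi}\int_{y/(2\sqrt t)}^\infty
	e^{-r^2-a^2y^2/(4r^2)}\,g\Bigl(t-\frac{y^2}{4r^2}\Bigr)\,dr.
\end{equation}
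By dominated convergence, $S_y(0+,t)=-g(t)$.
Thus
\begin{equation} \label{Erobin}
	V_y(0+,t)=ac-g(t)=b\,\xi(t),
\end{equation}
and by evenness this is the jump condition in \eqref{EV}.

Finally, let $M=\max_{[0,T]}|g|$ and $t\leq T$.
By \eqref{Epot}, $|S|\leq2M\sqrt{T/\pi}\,e^{-y^2/(4T)}$.
By \eqref{Eflux} and the inequality $\frac{2}{\sqrt\pi}\int_z^\infty e^{-r^2}dr\leq e^{-z^2}$ for $z\geq0$, we have $|S_y|\leq Me^{-y^2/(4T)}$.
This proves \eqref{Edecay}.
\end{proof}

\section{Convergence} \label{S3}

\begin{proof}[Proof of Lemma \ref{Lbarrier}]
By increasing $\kappa$ slightly and passing to the limit at the end, we may assume that $|Z_y(\pm\ell,t)|<\kappa$.
Put
\[
	W:=e^{-t}(Z-\eta)-\kappa\frac{\cosh y}{\sinh\ell}.
\]
For $0<|y|<\ell$ and $0<t\leq T$,
\[
	(P+1)W=e^{-t}(PZ-a^2\eta)-a^2\kappa\frac{\cosh y}{\sinh\ell}\leq0.
\]
Suppose that the maximum of $W$ on $[-\ell,\ell]\times[0,T]$ is positive and is attained at $(y_0,t_0)$.
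Then $t_0>0$, because $W(\cdot,0)\leq0$.
We cannot have $y_0=\pm\ell$, because the outward derivative of $W$ is negative there.
We cannot have $y_0=0$, because then $Z(0,t_0)>0$ and $[W_y]=2be^{-t_0}Z(0,t_0)>0$, whereas $[W_y]\leq0$ at a maximum.
At any other point of maximum, $W_t\geq0$ and $W_{yy}\leq0$, so that $(P+1)W>0$, a contradiction.
Hence $W\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain} (i)]
Let $\ell=L/\varepsilon$.
By \eqref{Edecay},
\begin{equation} \label{Ekappa}
	|V_y(\pm\ell,t)|\leq\kappa_\ell:=a|c|e^{-a\ell}+C_Te^{-\ell^2/(4T)}
	\quad\text{for}\quad0<t\leq T,
\end{equation}
and $\kappa_\ell\to0$ as $\ell\to\infty$, also when $a=0$.
Since $V_y^\varepsilon(\pm\ell,t)=0$, Lemma \ref{Lbarrier} applies to $Z=\pm(V^\varepsilon-V)$ and gives, on $Q$,
\begin{equation} \label{Eerror}
	\left|v^\varepsilon(x,t)-V(x/\varepsilon,t)\right|
	\leq\eta_\varepsilon+\kappa_\ell e^T\frac{\cosh(x/\varepsilon)}{\sinh\ell}
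	\leq\eta_\varepsilon+\kappa_\ell e^T\coth\ell.
\end{equation}
The right-hand side tends to zero.
Taking $x=0$ gives the assertion on $\xi^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain} (ii)]
By (i), we may replace $v^\varepsilon(x,t)$ by $V(x/\varepsilon,t)$.
It suffices to estimate, uniformly in $t\in[0,T]$, the Hausdorff distance between the time slices
\[
	A=\{(\varepsilon y,V(y,t)):|y|\leq\ell\},\qquad
	B=\bigl([-L,L]\times\{v_*\}\bigr)\cup\bigl(\{0\}\times V(\R,t)\bigr).
\]
Given $\sigma>0$, use \eqref{Edecay} to choose $R>0$ with $|V-v_*|\leq\sigma$ for $|y|\geq R$ and $t\leq T$.
Let $\varepsilon R\leq\min\{\sigma,L\}$.
The point $(\varepsilon y,V(y,t))\in A$ is within $\sigma$ of $(0,V(y,t))\in B$ if $|y|\leq R$, and within $\sigma$ of $(\varepsilon y,v_*)\in B$ if $|y|\geq R$.
Any point of $B$ not matched in this way is $(0,V(y,t))$ with $|y|>R$, or $(x,v_*)$ with $|x|<\varepsilon R$.
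Such a point is within $\sigma$ of $(0,v_*)$, and hence within $3\sigma$ of $(\varepsilon R,V(R,t))\in A$.
The Hausdorff distance is therefore at most $3\sigma$.
\end{proof}

The following remarks are not used in the proof.

\begin{remark}
For $a>0$, estimate \eqref{Eerror} gives $|\xi^\varepsilon-\xi|\leq\eta_\varepsilon+O(e^{-(a+1)L/\varepsilon})$ on $[0,T]$.
In the experiments of \cite[Section 5]{GKKOSU}, where $a=L=1$ and $\eta_\varepsilon=0$, this bound is $O(e^{-2/\varepsilon})$.
The errors reported there for $c=0$ and $\varepsilon=1,1/2,1/4$ are indeed close to $\frac12e^{-2/\varepsilon}$.
\end{remark}

\begin{remark}
Our $V$ is the bounded solution considered in \cite{GKKOSU}.
Indeed, $U(y)=1-\frac{b}{a+b}e^{-a|y|}$ is a stationary solution of \eqref{EV}.
Applying Lemma \ref{Lbarrier} to $\pm(V-U)$ and letting $\ell\to\infty$ gives $|V-U|\leq|c-b/(a+b)|$, so $V$ is bounded.
If $Z$ is the difference of two bounded regular solutions with the same data and $\kappa>0$, then $e^{-t}Z-\kappa\cosh y\to-\infty$ as $|y|\to\infty$.
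The proof of Lemma \ref{Lbarrier} excludes a positive maximum of this function on $\R\times[0,T]$.
Letting $\kappa\downarrow0$ gives $Z\leq0$, and by symmetry $Z=0$.
\end{remark}

\begin{remark} \label{Rdata}
Continuity of $v_0^\varepsilon$ can be dropped.
The quadratic form associated with \eqref{Ev} has domain $H^1(\Omega)$, so for each $t>0$ the map $v_0^\varepsilon\mapsto v^\varepsilon(\cdot,t)$ is continuous from $L^2(\Omega)$ to $H^1(\Omega)\subset C(\overline\Omega)$.
Approximating $v_0^\varepsilon-V_0(\cdot/\varepsilon)$ in $L^2$ by continuous functions bounded by $\eta_\varepsilon$ extends \eqref{Eerror}, and with it the theorem, to bounded measurable data.
\end{remark}

\section{Shape of the limit graph} \label{S4}

It remains to compute the range of $V(\cdot,t)$.

\begin{proof}[Proof of Theorem \ref{Tmain} (iii)]
Assume first that $a>0$ and $0\leq c\leq1$, or that $a=c=0$.
Then $v_*=1$, $-V_0\leq0$ and $P(-V)=-a^2\leq0$ for $y\neq0$.
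Apply Lemma \ref{Lbarrier} to $Z=-V$, with $\eta=0$ and $\kappa=\kappa_\ell$ from \eqref{Ekappa}.
Letting $\ell\to\infty$ gives $\xi\geq0$.

For $a>0$ we have $e^{-a|y|}=a\int_0^\infty K(y,s)\,ds$, since both sides are continuous integrable functions with Fourier transform $2a/(a^2+\omega^2)$.
Inserting this and $g=ac-b\xi$ into \eqref{Epot}, we find
\[
	1-V(y,t)=ac\int_t^\infty K(y,s)\,ds+b\int_0^tK(y,s)\,\xi(t-s)\,ds.
\]
For $a=c=0$, the same formula without its first term is just \eqref{Epot}.
Since $0\leq K(y,s)\leq K(0,s)$, it follows that $\xi(t)\leq V(y,t)\leq1$.
The function $V(\cdot,t)$ is continuous, equals $\xi(t)$ at the origin and tends to $1$ at infinity.
Hence $\Xi(0,t)=[\xi(t),1]$, which proves \eqref{EXi}.

We turn to the remaining parameters.
If $a=0$ and $c\neq0$, then $v_*\neq1$, and \eqref{EXi} fails for $x\neq0$.
If $c>1$, then $\xi(t)<0$ for small $t>0$, and \eqref{Erobin} shows that $V(y,t)<\xi(t)<1$ for small $y>0$.
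If $c<0$, then $\xi(t)>1$ for small $t>0$, and \eqref{Erobin} shows that $V(y,t)>\xi(t)>1$ for small $y>0$.
In each case the graph of $\Xi$ over $Q$ contains a point outside the graph of the right-hand side of \eqref{EXi}.
The latter graph is closed, and by (ii) this point is a limit of points on the graphs of $v^\varepsilon$.
So these graphs cannot converge to it.
\end{proof}

\end{document}
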